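\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remk}{Remark}[section]

\newcommand{\M}{\mathbb M^{m\times n}}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathcal U}
\newcommand{\OO}{\mathcal O}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of nonuniqueness for diffusion equations]{Diffusion equations under Condition (OC): A short proof of nonuniqueness and instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Yan's theorem that, under Condition (OC), every subsolution of $u_t=\dv\sigma(Du)$ is a weak* limit of Lipschitz weak solutions with the same boundary values. We thicken a $\tau_N$-configuration along its own directions, so that each point away from the graph of $\sigma$ becomes the midpoint of a wave segment of fixed length. One cosine wave then shows that near-maximizers of the $L^2$-norm are approximate solutions. The proof needs no iterated laminates, Vitali coverings, antidivergence operator or Baire-one maps.
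\end{abstract}

\maketitle

\section{Introduction}

Fix integers $m,n\ge1$, a bounded Lipschitz domain $\Omega\subset\R^n$ and a time $T>0$, and write $\M$ for the real $m\times n$ matrices. Given a continuous flux $\sigma\colon\M\to\M$, we are concerned with the system
\begin{equation}\label{eq}
u_t=\dv\sigma(Du)\quad\text{in }\Omega_T=\Omega\times(0,T).
\end{equation}
Here $D$ and $\dv$ act on the space variable, and $\dv$ is taken row by row. A \emph{Lipschitz weak solution} is a map $u\in W^{1,\infty}(\Omega_T;\R^m)$ for which \eqref{eq} holds in the sense of distributions. If $\sigma$ is monotone, such a solution is determined by the data
\begin{equation}\label{data}
u(x,t)=u_0(x)\quad\text{for }(x,t)\in(\Omega\times\{0\})\cup(\partial\Omega\times(0,T)).
\end{equation}

For nonmonotone fluxes, Zhang \cite{Zh} and Kim \& Yan \cite{KY} constructed infinitely many solutions of scalar problems through the first-order system $u=\dv v$, $v_t=\sigma(Du)$. Yan \cite{Y1} (see also \cite{Y2}) extended this approach to systems. He combined a version of the $T_N$-configurations used by M\"uller \& \v Sver\'ak \cite{MS} with the category method of Dacorogna \& Marcellini \cite{DM}. His hypothesis, \emph{Condition (OC)}, is recalled in Definition \ref{OC}. The purpose of this paper is to give a simpler proof of his main result, \cite[Theorem 1.1]{Y1}.

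\begin{thm}\label{main}
Suppose that the continuous flux $\sigma$ satisfies Condition (OC) with the set $\Sigma$, and that $\bar u\in C^1(\bar\Omega_T;\R^m)$ and $\bar v\in C^1(\bar\Omega_T;\M)$ obey
\begin{equation}\label{sub}
\bar u=\dv\bar v,\qquad (D\bar u,\bar v_t)\in\Sigma\qquad\text{on }\bar\Omega_T.
\end{equation}
Then $\bar u$ is the weak* limit in $W^{1,\infty}(\Omega_T;\R^m)$ of a sequence of Lipschitz weak solutions of \eqref{eq}, each equal to $\bar u$ on $\partial\Omega_T$.
\end{thm}

We shall deduce this from Theorems \ref{exist} and \ref{dense}. Nonuniqueness and instability follow from it by the argument of \cite[Theorem 1.3]{Y1}, which we recall.

\begin{cor}\label{unstable}
With $\sigma$ and $\Sigma$ as above, let $u_0\in C^1(\bar\Omega;\R^m)$ be a weak solution of $\dv\sigma(Du_0)=0$. Suppose that $u_0=\dv v_0$, $\dv f_0=0$ and $(Du_0,f_0)\in\Sigma$ on $\bar\Omega$ for some $v_0,f_0\in C^1(\bar\Omega;\M)$. Then some sequence of Lipschitz weak solutions of \eqref{eq}--\eqref{data} converges weakly* to a map that does not solve \eqref{eq}.
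\end{cor}

\begin{proof}
Take $\psi\in C_c^\infty(\Omega;\M)$ whose divergence is a constant $c\ne0$ on a ball $\Omega'\subset\Omega$. For small $\epsilon>0$, Theorem \ref{main} applies to $\bar u=u_0+\epsilon t\dv\psi$ and $\bar v=v_0+t(f_0+\epsilon\psi)$. The map $\bar u$ satisfies \eqref{data}, but $\bar u_t-\dv\sigma(D\bar u)=\epsilon c$ in $\Omega'\times(0,T)$.
\end{proof}

The proof of Theorem \ref{main} in \cite{Y1} nests two-valued oscillations many times around a configuration, keeping track of the measures of the level sets. The resulting laminate is rescaled to small cubes and corrected by an antidivergence operator. The pieces are glued by a Vitali covering, and a solution is found as a continuity point of a Baire-one map.

The closest later works are those of Guo, Kim \& Yan \cite{GKY} and, for stationary equations, Liao \& Yan \cite{LY}. They simplify the configurations and use explicit potentials, which make the antidivergence operator unnecessary. Their building block is still the nested laminate. Continuing \cite{Y3}, they obtain nowhere $C^1$ solutions, under a different hypothesis (Condition $O_N$, with $\sigma$ locally Lipschitz). We do not address that finer conclusion.

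We take the wave cone and the potentials from \cite{GKY,LY}, and replace the laminate and the covering by one geometric observation, Lemma \ref{thick}. It shows that every compact subset of $\Sigma$ lies in an open subset of $\Sigma$ in which all points away from the graph of $\sigma$ are midpoints of translates of finitely many fixed wave segments. We know of no earlier statement of this lemma. With it, a single wave suffices to increase the $L^2$-norm of a subsolution that is far from being a solution. This use of the $L^2$-norm comes from the stability condition of Kirchheim \cite{Ki} and the perturbation property of De Lellis \& Sz\'ekelyhidi \cite{DS1,DS2}; a similar midpoint property is a hypothesis of the abstract scheme in Castro, C\'ordoba \& Faraco \cite{CCF}. For the passage to the limit we use, and reprove, the classical fact that bounded sets in a Hilbert space have slices of small diameter (dentability; see \cite{DU}). The proof relies on no result from the works cited.

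\section{The wave cone and localized plane waves}

Let $Z=\M\times\M$, with the Euclidean norm. As in \cite{GKY}, the \emph{wave cone} is
\[
\Gamma=\{(p\otimes\alpha,Q)\in Z:\ p\in\R^m,\ \alpha\in\R^n,\ |\alpha|=1,\ Q\alpha=0\}.
\]
The wave below is the stationary wave of \cite{LY}, with a cosine profile, together with the time derivative of the corrector of \cite{GKY}. As in M\"uller, Rieger \& \v Sver\'ak \cite{MRS}, time enters only as a parameter.

\begin{lem}\label{wave}
Let $\gamma=(p\otimes\alpha,Q)\in\Gamma$, with $|\alpha|=1$ and $Q\alpha=0$, and let $\chi\in C_c^\infty(\Omega_T)$. There are $(\varphi_k,\Psi_k)\in C_c^\infty(\Omega_T;\R^m\times\M)$ such that $\partial_t\varphi_k=\dv\Psi_k$ and, uniformly as $k\to\infty$,
\[
\varphi_k\to0,\qquad \partial_t\varphi_k\to0,\qquad (D\varphi_k,\Psi_k)-\chi\cos(k\alpha\cdot x)\,\gamma\to0.
\]
\end{lem}

\begin{proof}
Put $h=-k^{-2}\chi\cos(k\alpha\cdot x)$ and $g=\alpha\cdot Dh$, and define
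\[
\varphi_k=g\,p,\qquad \Psi_k=h_t\,p\otimes\alpha+(\alpha\cdot Dg)\,Q-(Q\,Dg)\otimes\alpha .
\]
Both $(\alpha\cdot Dg)Q$ and $(Q\,Dg)\otimes\alpha$ have divergence $Q(D^2g)\alpha$. Hence $\dv\Psi_k=(\alpha\cdot Dh_t)p=\partial_t\varphi_k$. The functions $g$, $g_t$ and $h_t$ are $O(1/k)$, and $Dg=\chi\cos(k\alpha\cdot x)\,\alpha+O(1/k)$. Since $|\alpha|=1$ and $Q\alpha=0$, the three limits follow.
\end{proof}

\section{Condition (OC) and thickened $\tau_N$-configurations}

We measure the defect of a point of $Z$ by the continuous function
\[
d(A,B)=|B-\sigma(A)|,
\]
which vanishes exactly on the graph of $\sigma$. The next definition combines Definitions 3.1 and 3.2 of \cite{Y1}; we identify an $m$-tuple of vectors in $\R^n$ with the matrix having these rows.

\begin{defn}\label{OC}
Let $N\ge2$, and let the index $j$ run modulo $N$. Points $\xi_1,\dots,\xi_N\in Z$ form a \emph{$\tau_N$-configuration} if
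\begin{equation}\label{cycle}
\xi_j=\rho_j+\kappa_j\gamma_j,\qquad \rho_{j+1}=\rho_j+\gamma_j,\qquad \kappa_j>1,
\end{equation}
where $\rho_j\in Z$ and $\gamma_j=(p_j\otimes\alpha_j,(s_j\beta_j^i)_{i=1}^m)$. Here $p_j\in\R^m$, $s_j\in\R$, $\alpha_j\in\R^n\setminus\{0\}$ and $\beta^i_j\in\R^n$ are required to satisfy $\beta^i_j\cdot\alpha_j=0$ and, for each $i$,
\begin{equation}\label{sums}
\sum_j p_j\otimes\alpha_j=0,\quad \sum_j s_j\beta^i_j=0,\quad \sum_j s_jp_j=0,\quad \sum_j\beta_j^i\otimes\alpha_j=0.
\end{equation}
The union of the open arms of the configuration is denoted by
\[
\tau=\bigcup_{j}\{\rho_j+r\gamma_j:\ 0<r<\kappa_j\}.
\]
The flux $\sigma$ satisfies \emph{Condition (OC)} with a nonempty bounded open set $\Sigma\subset Z$ if each $\zeta\in\Sigma$ admits such a configuration, with $N$ depending on $\zeta$, for which $\zeta\in\tau\subset\Sigma$ and $d(\xi_j)=0$ for all $j$.
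\end{defn}

Normalizing $\alpha_j$ shows that $\gamma_j\in\Gamma$. This and \eqref{cycle} are the only properties of a configuration that we use. Some $\gamma_j$ may be zero.

A point $\rho_j+r\gamma_j$ with small $r>0$ has little room to oscillate along its own arm. In the next proof we regard it as a translate of $\rho_j$, which lies well inside the preceding arm. The neighborhood $W$ is shaped to make this possible.

\begin{lem}\label{thick}
Assume Condition (OC). Let $S\subset\Sigma$ be compact and $\epsilon>0$. There are an open set $\OO$ with $S\subset\OO\subset\Sigma$ and a finite set $F\subset\Gamma\setminus\{0\}$ such that
\begin{equation}\label{mid}
\zeta\in\OO,\ \ d(\zeta)\ge\epsilon\quad\Longrightarrow\quad \zeta+[-1,1]\gamma\subset\OO\ \text{ for some }\gamma\in F.
\end{equation}
\end{lem}

\begin{proof}
If finitely many pairs $(\OO,F)$ satisfy \eqref{mid}, so does the pair of their unions. By compactness we may therefore assume $S=\{\zeta_0\}$.

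Take the configuration that Condition (OC) assigns to $\zeta_0$, and shorten its arms as in \cite{Y1}. That is, choose $\lambda_j\in(1,\kappa_j)$ so close to $\kappa_j$ that the points $\xi_j'=\rho_j+\lambda_j\gamma_j$ satisfy $d(\xi'_j)<\epsilon$, and that $\zeta_0$ belongs to the compact set
\[
C=\bigcup_j\{\rho_j+r\gamma_j:\ 0\le r\le\lambda_j\}.
\]
Since $\rho_j=\rho_{j-1}+\gamma_{j-1}\in\tau$, we have $C\subset\tau\subset\Sigma$. For $0<\theta<1$, the set
\[
W=\Big\{e+\sum_{i=1}^N a_i\gamma_i:\ e\in Z,\ |e|<\theta,\ |a_1|,\dots,|a_N|<\theta\Big\}
\]
is an open neighborhood of $0$ of diameter $O(\theta)$. Fix $\theta$ so small that $C+W\subset\Sigma$ and, for all $j$,
\begin{equation}\label{theta}
1+\theta\le\lambda_j,\qquad d<\epsilon\ \text{ on }\ \xi_j'+W.
\end{equation}
Set $\OO=C+W$ and $F=\{\theta\gamma_1,\dots,\theta\gamma_N\}\setminus\{0\}$.

Let $\zeta\in\OO$ and $d(\zeta)\ge\epsilon$. For some $j$, the point $\zeta$ is the sum of a point on the $j$th arm of $C$ and a point of $W$. Collecting the two multiples of $\gamma_j$, we can write
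\[
\zeta=\rho_j+r\gamma_j+e+\sum_{i\ne j}a_i\gamma_i,\qquad -\theta<r<\lambda_j+\theta,\quad |e|<\theta,\quad |a_i|<\theta .
\]
If $|r-\lambda_j|<\theta$, then $\zeta\in\xi'_j+W$, which \eqref{theta} excludes. Two cases remain:
\begin{itemize}
\item if $\theta\le r\le\lambda_j-\theta$, we use $\zeta\in(\rho_j+r\gamma_j)+W$;
\item if $|r|<\theta$, we use $\zeta\in\rho_j+W=(\rho_{j-1}+\gamma_{j-1})+W$.
\end{itemize}
In both cases $\zeta\in c+W$, where $c=\rho_l+r'\gamma_l$ and $\theta\le r'\le\lambda_l-\theta$, with $(l,r')=(j,r)$ or $(j-1,1)$. Thus $c+[-1,1]\theta\gamma_l\subset C$, and translation by $\zeta-c\in W$ gives $\zeta+[-1,1]\theta\gamma_l\subset\OO$. Finally $\gamma_l\ne0$, since otherwise $c=\xi'_l$, which \eqref{theta} again excludes.
\end{proof}

\section{General existence by small slices}

From now on we assume the hypotheses of Theorem \ref{main}, and we put $R=\sup_{\zeta\in\Sigma}|\zeta|$. Fix $\delta>0$. Let $\U$ be the set of continuous maps $z=(Du,B)\colon\bar\Omega_T\to\Sigma$ such that
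\begin{equation}\label{U}
u-\bar u\in C_c^\infty(\Omega_T;\R^m),\quad u_t=\dv B,\quad \|u-\bar u\|_{L^\infty}+\|u_t-\bar u_t\|_{L^\infty}<\delta ,
\end{equation}
the equation being understood in distributions. Differentiating $\bar u=\dv\bar v$ in $t$ shows that $(D\bar u,\bar v_t)\in\U$. So $\U$ is a nonempty bounded subset of $L^2(\Omega_T;Z)$, whose norm and inner product we denote by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. We give $\U$ the relative \emph{weak} topology of $L^2(\Omega_T;Z)$. For $\epsilon>0$, the approximate solutions are the elements of
\[
\U_\epsilon=\big\{z\in\U:\ |\{y\in\Omega_T: d(z(y))\ge\epsilon\}|\le\epsilon\big\}.
\]

\begin{thm}\label{exist}
If every $\U_\epsilon$ is dense in $\U$, then \eqref{eq} has a Lipschitz weak solution $u$ with $u=\bar u$ on $\partial\Omega_T$ and
\begin{equation}\label{bounds}
\|u-\bar u\|_{L^\infty}+\|u_t-\bar u_t\|_{L^\infty}\le\delta,\qquad \|Du\|_{L^\infty}\le R.
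\end{equation}
\end{thm}

\begin{proof}
Every nonempty open set $U\subset\U$ has nonempty open subsets of arbitrarily small $L^2$-diameter. Indeed, let $M=\sup_{z\in U}\|z\|^2$ and $\eta>0$, and pick $z_*\in U$ with $\|z_*\|^2>M-\eta$. The slice $\{z\in U:\langle z,z_*\rangle>M-\eta\}$ is open and contains $z_*$, and its elements satisfy
\[
\|z-z_*\|^2<2M-2(M-\eta)=2\eta .
\]

Hence there are nonempty open sets $U_1\supset U_2\supset\cdots$ in $\U$ whose $L^2$-diameters tend to zero. By density we can choose $z_k=(Du_k,B_k)\in U_k\cap\U_{1/k}$. This sequence is Cauchy in $L^2$; call its limit $(A,B)$. A subsequence converges a.e., while $d(z_k)\to0$ in measure. Since $d$ is continuous, $B=\sigma(A)$ a.e.

The functions $u_k-\bar u$, extended by zero, are uniformly Lipschitz on $\R^{n+1}$. A subsequence of $(u_k)$ therefore converges uniformly on $\bar\Omega_T$, and weakly* in $W^{1,\infty}$, to a map $u$ which equals $\bar u$ on $\partial\Omega_T$ and satisfies \eqref{bounds} and $Du=A$. Passing to the limit in $\partial_tu_k=\dv B_k$ gives $u_t=\dv\sigma(Du)$.
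\end{proof}

\begin{thm}\label{dense}
For all $\delta>0$ and $\epsilon>0$, the set $\U_\epsilon$ is dense in $\U$.
\end{thm}

This is proved in the last section. Together, the two theorems give a solution satisfying \eqref{bounds} for each $\delta=1,\frac12,\frac13,\dots$. These solutions equal $\bar u$ on $\partial\Omega_T$, are bounded in $W^{1,\infty}$ and converge uniformly to $\bar u$. Hence they converge weakly* to $\bar u$, which proves Theorem \ref{main}.

\begin{remk}
The argument gives slightly more than Theorem \ref{main}. By \eqref{bounds}, the time derivatives converge in the $L^\infty$-norm. Also, the last two identities in \eqref{sums} are never used. Both features are present in \cite{GKY} under Condition $O_N$.
\end{remk}

\section{Density of approximate solutions: Proof of Theorem \ref{dense}}

Let $U\subset\U$ be open and let $z_0\in U$. We must find an element of $U\cap\U_\epsilon$. Apply Lemma \ref{thick} to the compact set $S=z_0(\bar\Omega_T)$ to obtain $\OO$ and $F$, and choose $\eta>0$ with
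\[
2\eta\sum_{\gamma\in F}|\gamma|^{-2}\le\epsilon .
\]
The set $V=\{z\in U: z(\bar\Omega_T)\subset\OO\}$ is bounded in $L^2$ and contains $z_0$. Pick $z\in V$ with
\begin{equation}\label{max}
\|z\|^2+\eta\ge\sup_{z'\in V}\|z'\|^2 .
\end{equation}
We claim that $z\in\U_\epsilon$. By \eqref{mid}, the set $\{y\in\Omega_T:d(z(y))\ge\epsilon\}$ is covered by the sets
\[
G_\gamma=\{y\in\Omega_T:\ z(y)+[-1,1]\gamma\subset\OO\},\qquad\gamma\in F,
\]
which are open because $z$ is continuous and $\OO$ is open. So it is enough to show that $|G_\gamma|\le2\eta|\gamma|^{-2}$.

Fix $\gamma\in F$ and $\chi\in C_c^\infty(G_\gamma)$ with $0\le\chi\le1$. With the waves of Lemma \ref{wave}, put
\[
z_k=z+(D\varphi_k,\Psi_k)=z+\chi\cos(k\alpha\cdot x)\,\gamma+o(1),
\]
where $o(1)$ tends to zero uniformly. The set
\[
\{z(y)+r\chi(y)\gamma:\ y\in\bar\Omega_T,\ |r|\le1\}
\]
is a compact subset of $\OO$, so $z_k(\bar\Omega_T)\subset\OO$ for large $k$. By Lemma \ref{wave}, adding $(\varphi_k,\Psi_k)$ to $(u,B)$ preserves the first two conditions in \eqref{U}, and for large $k$ also the strict inequality. Thus $z_k\in\U$ for large $k$.

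By the Riemann--Lebesgue lemma, $\cos(k\alpha\cdot x)\to0$ and $\cos^2(k\alpha\cdot x)\to\frac12$ weakly* in $L^\infty(\Omega_T)$. Therefore $z_k\to z$ weakly in $L^2$, and
\[
\lim_{k\to\infty}\|z_k\|^2=\|z\|^2+\frac{|\gamma|^2}{2}\int_{\Omega_T}\chi^2\,dxdt .
\]
Since $U$ is weakly open in $\U$, we have $z_k\in V$ for large $k$. Now \eqref{max} gives $\int\chi^2\,dxdt\le2\eta|\gamma|^{-2}$, and the supremum over $\chi$ yields $|G_\gamma|\le2\eta|\gamma|^{-2}$. This proves Theorem \ref{dense}, and with it Theorem \ref{main}. \qed

\end{document}
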